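\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Zeros of differences \& the Bergweiler--Langley conjecture]{Zeros of differences of slowly growing functions and the Bergweiler--Langley conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta f(z)=f(z+1)-f(z)$. We prove the conjecture of Bergweiler and Langley that $\Delta f/f$ has infinitely many zeros whenever $f$ is a transcendental entire function of order less than one. In fact $\delta(0,Lf/f)<1$ for every linear difference operator $L$ with constant coefficients such that $Lf/f$ is transcendental. For a transcendental meromorphic $f$ of order less than $1/2$ we show that both $\Delta f$ and $\Delta f/f$ have infinitely many zeros, with no assumption on the poles. The constant $1/2$ is sharp for $\Delta f/f$. Finally we construct a meromorphic function of order $2/3$ whose difference has no zeros, although its derivative necessarily has infinitely many.
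\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a transcendental meromorphic function in $\C$ of order $\rho(f)$. Clunie, Eremenko and Rossi \cite{CER} proved that $f'/f$ has infinitely many zeros if $\rho(f)<1/2$, or if $f$ is entire and $\rho(f)<1$. Eremenko, Langley and Rossi \cite{ELR} proved that $f'$ has infinitely many zeros if $\rho(f)<1$. See \cite{Hin} for versions involving the lower order.

Bergweiler and Langley \cite{BL} asked what becomes of these theorems when $f'$ is replaced by
\[
\Delta f(z)=f(z+1)-f(z).
\]
For entire $f$ they showed that $\Delta f/f$ has infinitely many zeros if $\rho(f)<1/2+\delta_0$, where their argument gives a positive $\delta_0$ below $10^{-5}$. They \textit{conjectured that $\rho(f)<1$ suffices}. For $\rho(f)<1/2$ they also treated $\Delta^nf/f$. For meromorphic $f$ they proved that at least one of $\Delta f$ and $\Delta f/f$ has infinitely many zeros if $T(r,f)=O(\log r)^2$, and Langley \cite{La} relaxed this to $\rho(f)<1/6$. Their theorem on $\Delta f$ alone assumes that only finitely many pairs of poles differ by $1$, and their example showing the need for some assumption has order one. Related results on zeros and fixed points are in \cite{CS}.

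In this paper we prove the conjecture. We also obtain the exact difference counterpart of the first theorem above for meromorphic functions, and we show that the second theorem has no such counterpart.

Two examples indicate what has to be dealt with. The first is
\begin{equation}\label{E:order-one}
f(z)=1+e^z,\qquad \frac{\Delta f}{f}=\frac{(e-1)e^z}{1+e^z},
\end{equation}
which shows that the conjecture cannot include order one. The second is
\[
f(z)=\frac{1}{z(z+1)\cdots(z+m-1)},\qquad \Delta f(z)=\frac{-m}{z(z+1)\cdots(z+m)}.
\]
Here a \textit{string} of $m$ simple poles behaves for $\Delta$ as a pole of order $m$ does for $d/dz$. The function $f'$ has $m-1$ zeros along the string, and $\Delta f$ has none. So the relation $\Delta f\sim f'$, which holds outside small discs \cite{BL}, \cite{CF09}, does not transfer zeros from $f'$ to $\Delta f$.

Our starting point is the pair of principles on which Chiang and Feng \cite{CF}, following Halburd and Korhonen \cite{HK}, based the Nevanlinna theory of the Askey--Wilson operator. The first is that, for a slowly growing function, a logarithmic difference estimate can take the place of the logarithmic derivative estimate. The second is that consecutive points of the lattice of the operator should be counted as one multiple point. We use the first in a rescaled form (Lemma \ref{L:local}), which yields a lower bound for divided differences. We carry out the second geometrically: we construct a self-map of the plane which sends each string to a single point and hardly increases distances (Lemma \ref{L:collapse}).

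The use of rescaled subharmonic limits goes back to Anderson and Baernstein \cite{AB}, among others. Bounds for $\delta(0,f'/f)$, the model for our Theorem \ref{T:entire}, are due to Eremenko, Langley and Rossi \cite{ELR}. For recent work on that deficiency see \cite{EZ}.

The paper is organised as follows. We fix notation and quote standard results in \S\ref{S:notation}, and state our theorems in \S\ref{S:main}. The conjecture is proved in \S\ref{S:entire}. Meromorphic functions of order less than $1/2$ are treated in \S\ref{S:partI} and \S\ref{S:partII}. Functions with zero-free differences are constructed in \S\ref{S:examples}. In \S\ref{S:remarks} we record what remains open.

\section{Difference operators and Nevanlinna characteristic}\label{S:notation}

We use the notation $T,\,m,\,N,\,\delta$ and $M$ of \cite{Hay1}. We write $z=x+iy$, and $dm$ is area measure. The letters $c,\,C$ denote positive constants which may change from line to line. A \textit{difference operator with constant coefficients} is
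\begin{equation}\label{E:L}
Lf(z)=\sum_{\nu=1}^p c_\nu f(z+\eta_\nu),
\end{equation}
where the $\eta_\nu\in\C$ are distinct and the $c_\nu\in\C$ are non-zero. We have $\rho(Lf)\le\rho(f)$. The following facts will be used.

\smallskip
(F1) If $f$ is transcendental and $\rho(f)<1$, then $\Delta f$ and $\Delta f/f$ are transcendental \cite[Lemma 2.1]{BL}.

\smallskip
(F2) If a sequence $\{p\}$ has counting function $O(r^\sigma)$ with $\sigma<1/2$, then $\sum_p|z-p|^{-1}\le|z|^{-1/2}$ for $|z|\ge1$ outside a set of finite logarithmic measure. This follows from Cartan's lemma; see \cite[Lemma 3.1]{BL}.

\smallskip
(F3) If $H$ is transcendental entire and $\rho(H)<1/2$, then $\min_{|z|=r}\log|H|\ge c\log M(r,H)$ on a set of positive lower logarithmic density. A non-constant subharmonic function $U$ of order less than $1/2$ satisfies $\limsup_{r\to\infty}\min_{|z|=r}U=+\infty$. These are forms of the $\cos\pi\rho$ theorem \cite[Chapter 6]{Hay2}.

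\smallskip
(F4) A sequence which is bounded in $L^1_{\rm loc}(\C)$, and whose Laplacians are measures of locally uniformly bounded variation, has a subsequence converging in $W^{1,1}_{\rm loc}$. This applies to subharmonic functions $V_j$ which are locally uniformly bounded above and have $\max_{|z|\le1}V_j$ bounded below. Their limit $V$ is subharmonic, and $\limsup_j\max_KV_j\le\max_KV$ for compact $K$. See \cite[\S3.2]{Hor}.

\smallskip
(F5) Let $W$ be continuous in $\C$, with $W(0)=0$, $W(\zeta)=O(|\zeta|\log|\zeta|)$ at infinity, and $|\bar\partial W|\le\varepsilon$ in the sense of distributions. By Liouville's theorem, for each $r>0$ there are $\kappa\in\C$ and a function $\beta$ with $|\beta|\le1$ such that
\[
\frac{W(r\zeta)}{r}=\kappa\zeta+\varepsilon v(\zeta),\qquad
v(\zeta)=-\frac1\pi\iint\frac{\zeta(\zeta-1)\beta(\xi)}{\xi(\xi-1)(\xi-\zeta)}\,dm(\xi).
\]
Uniformly in $\beta$, we have $|v(\zeta)|\le C(1+|\zeta|)\log(2+|\zeta|)$, and $v$ has modulus of continuity $O(t\log(1/t))$ on compact sets. This is the usual estimate for the Cauchy transform of a bounded function; cf.\ \cite[Chapter V]{Ahl}.

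\section{Main results}\label{S:main}

\begin{theorem}\label{T:entire}
Let $f$ be a transcendental entire function with $\rho(f)<1$, and let $L$ be as in \eqref{E:L}. If $Lf/f$ is transcendental, then $\delta(0,Lf/f)<1$.
\end{theorem}

The proof is given in \S\ref{S:entire}. The theorem applies to $L=\Delta^n$, and together with (F1) it settles the conjecture.

\begin{corollary}\label{C:BL}
If $f$ is a transcendental entire function with $\rho(f)<1$, then $\Delta f/f$ has infinitely many zeros.
\end{corollary}

The bound on the order is sharp by \eqref{E:order-one}. For functions with poles we prove the following in \S\ref{S:partI} and \S\ref{S:partII}.

\begin{theorem}\label{T:mero}
Let $f$ be a transcendental meromorphic function with $\rho(f)<1/2$. Then each of $\Delta f$ and $\Delta f/f$ has infinitely many zeros.
\end{theorem}

The next two results are proved in \S\ref{S:examples}.

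\begin{theorem}\label{T:half}
There is a meromorphic function $f$ of order $1/2$ such that $\Delta f/f$ has no zeros.
\end{theorem}

\begin{theorem}\label{T:twothirds}
There is a meromorphic function $f$ of order $2/3$ such that $\Delta f$ has no zeros.
\end{theorem}

\section{Logarithmic difference estimates and proof of Theorem \ref{T:entire}}\label{S:entire}

We begin with a rescaled form of the relation between $f(z+\eta)/f(z)$ and $\exp(\eta f'/f)$ found in \cite{CF09}.

\begin{lemma}\label{L:local}
Let $g_j\not\equiv0$ be entire, let $b_j\to+\infty$, and suppose that $\Gamma_j:=g_j'/(b_jg_j)\to\Gamma$ in $L^1_{\rm loc}$. Then, along a subsequence, for almost every $z$,
\[
F_j(t):=\frac{g_j(z+t/b_j)}{g_j(z)}\longrightarrow e^{\Gamma(z)t}\qquad\text{uniformly for }|t|\le1.
\]
\end{lemma}

\begin{proof}
Translation is continuous in $L^1_{\rm loc}$, so the function
\[
z\mapsto\iint_{|t|<3}|\Gamma_j(z+t/b_j)-\Gamma(z)|\,dm(t)
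\]
tends to $0$ in $L^1_{\rm loc}$, and hence almost everywhere along a subsequence. Fix such a $z$. Since $F_j'/F_j=\Gamma_j(z+t/b_j)$, there are circles $|t|=s_j\in(2,3)$ on which $\int|F_j'/F_j-\Gamma(z)|\,|dt|\to0$. By the argument principle, $F_j$ has no zeros inside them for large $j$. By Cauchy's formula, $F_j'/F_j\to\Gamma(z)$ uniformly for $|t|\le1$.
\end{proof}

The next lemma is of Denjoy--Carleman--Ahlfors type. The last step of its proof is the planar case of the Alt--Caffarelli--Friedman argument \cite{ACF}. We write $B(t,U)=\max_{|z|\le t}U^+$.

\begin{lemma}\label{L:two}
Let $U,\,V$ be subharmonic in $\C$, with $U^+\not\equiv0$ and $V$ non-constant. If $\nabla V=0$ almost everywhere on $\{U>0\}$, then
\[
B(t,U)\,\big(1+B(t,V)\big)\ge ct^2\qquad\text{for all large }t.
\]
\end{lemma}

\begin{proof}
Choose $s$ so that $\{U>0,\ V<s-1\}$ has positive area. Let $\chi:\mathbb{R}\to[0,1]$ be smooth, equal to $1$ on $(-\infty,s-1]$ and to $0$ on $[s,\infty)$. Put
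\[
q=\chi\big(\max(V,s-1)\big),\qquad u=qU^+,\qquad v=(V-s)^+ .
\]
Locally bounded subharmonic functions lie in $W^{1,2}_{\rm loc}$, so $q,\,u,\,v$ do too. Almost everywhere, $\nabla q=0$ on $\{U>0\}$ and $\nabla U^+=0$ on $\{U\le0\}$. Hence $U^+\nabla q=0$ and $\nabla U^+\cdot\nabla q=0$. For a test function $\phi\ge0$ this gives
\[
\iint\nabla u\cdot\nabla\phi\,dm=\iint\nabla U^+\cdot\nabla(q\phi)\,dm\le0 .
\]
So $u$ agrees almost everywhere with a subharmonic function. Moreover $u,v\ge0$, $uv=0$ almost everywhere, and neither function is identically zero.

Let $I_u(t)=\iint_{|z|<t}|\nabla u|^2dm$, which is positive for large $t$. Let $\theta_u(t)$ be the angular measure of $\{u>0\}$ on $|z|=t$, and use the same notation for $v$. On almost every large circle, $u$ and $v$ are non-zero $W^{1,2}$ functions with product zero. So each vanishes somewhere, and $\theta_u+\theta_v\le2\pi$. By $u\,\nabla^2u\ge0$ and Wirtinger's inequality,
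\[
I_u(t)\le\int_{|z|=t}u\,\frac{\partial u}{\partial r}\,|dz|\le\frac{t\,\theta_u(t)}{2\pi}\,I_u'(t)
\]
for almost all large $t$, and likewise for $v$. Thus $t(\log I_uI_v)'\ge2\pi/\theta_u+2\pi/\theta_v\ge4$, so $I_uI_v\ge ct^4$. Caccioppoli's inequality $I_u(t)\le CB(2t,u)^2$ now gives $B(t,u)B(t,v)\ge ct^2$, and the lemma follows.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T:entire}}
Let $G=Lf/f$, and suppose that $N(r,1/G)=o(T(r,G))$. Fix $\sigma\in(\rho(f),1)$ and put
\[
a(r)=T(r,G),\qquad b(r)=\log M(2r,f)-\log M(r,f).
\]
Both functions are non-decreasing and $o(r^\sigma)$. Since $G$ and $f$ are transcendental, $a(r)/\log r\to\infty$ and $b(r)\to\infty$. Let $r_j$ maximise $a(r)b(r)r^{-2\sigma}$ on $[j,\infty)$, and write $a_j=a(r_j)$, $b_j=b(r_j)$. Along a subsequence, the limits $\alpha(t)=\lim a(tr_j)/a_j$ and $\beta(t)=\lim b(tr_j)/b_j$ exist for $t=2^k$, $k\ge0$, and
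\begin{equation}\label{E:peak}
\alpha(t)\ge1,\qquad\beta(t)\ge1,\qquad\alpha(t)\beta(t)\le t^{2\sigma}.
\end{equation}
Put
\[
U_j(z)=-\frac{\log|G(r_jz)|}{a_j},\qquad V_j(z)=\frac{\log|f(r_jz)|-\log M(r_j,f)}{b_j}.
\]
By the first fundamental theorem and (F4), we may assume that $U_j\to U$ and $V_j\to V$ in $W^{1,1}_{\rm loc}$ and almost everywhere.

The negative Riesz mass of $U_j$ in $|z|\le t$ is at most $N(etr_j,1/G)/a_j\to0$. So $U$ is subharmonic. The mean of $U_j^+$ over $|z|=t$ is $m(tr_j,1/G)/a_j\sim a(tr_j)/a_j$. Hence $U^+\not\equiv0$ and $B(2^{k-1},U)\le C\alpha(2^k)$.

The maximum of $V_j$ is $0$ on $|z|\le1$ and is $1$ on $|z|\le2$. So $V$ is non-constant, by (F4). The monotonicity of $b$ gives $B(2^{k-1},V)\le k\beta(2^k)$. By \eqref{E:peak},
\begin{equation}\label{E:upper}
B(t,U)\big(1+B(t,V)\big)=O(t^{2\sigma}\log t).
\end{equation}

Apply Lemma \ref{L:local} to $g_j(z)=f(r_jz)$, with $\Gamma=2\partial V$. Let $d\ge0$ be the least integer such that $\gamma:=\sum_\nu c_\nu\eta_\nu^d/d!\ne0$, and put $\varepsilon_j=b_j/r_j\to0$. Taylor's formula gives, for almost every $z$,
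\[
G(r_jz)=\sum_\nu c_\nu F_j(\eta_\nu\varepsilon_j)=\varepsilon_j^{\,d}\big(\gamma\,\Gamma(z)^d+o(1)\big).
\]
If $\Gamma(z)\ne0$, then $U_j(z)\le O(\log r_j)/a_j\to0$. Therefore $\nabla V=0$ almost everywhere on $\{U>0\}$, and Lemma \ref{L:two} contradicts \eqref{E:upper}.\qed

\section{Meromorphic functions -- Part I: Collapsing the strings}\label{S:partI}

In this section and the next, $f$ is transcendental and $\rho(f)<\sigma<1/2$. We assume, for a contradiction, that
\[
h=1/\Delta f\quad\text{(Case I)}\qquad\text{or}\qquad h=f/\Delta f\quad\text{(Case II)}
\]
has finitely many poles. By (F1), $h=H/P$, where $P$ is a polynomial and $H$ is a transcendental entire function of order less than $\sigma$. Let $z_1,z_2,\dots$ be the zeros of $H$, with multiplicity, and let $n(r)$ count those in $|z|\le r$. There are infinitely many.

Let $\mathcal P$ be the set of poles of $f$ in Case I, and the set of zeros and poles of $f$ in Case II. Put $E=\bigcup_{p\in\mathcal P}[p-1,p]$. Strings of zeros or of poles are finite, since $\rho(f)<1$. In Case I, $h$ vanishes at the last point of each string of poles. In Case II, it vanishes at the last point of each string of zeros, and at $p-1$ when $p$ is the first point of a string of poles. Thus \textit{every component of $E$ contains a zero of $H$}.

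\begin{lemma}\label{L:collapse}
There is a smooth map $\Phi(z)=z-\omega(z)$, with $\omega$ real, whose Jacobian $J=\partial_x\Phi$ is non-negative and vanishes on $E$, such that:
\begin{enumerate}
\item[(i)] $|\omega(z)|\le C(1+|z|)^\sigma$ and $|\nabla\omega|\le C$;
\item[(ii)] $|\nabla\omega(z)|\le C(1+|z|)^{\sigma-1}$, unless $|x-\Re p|\le3$ for some $p\in\mathcal P$ with $|p|\le C(1+|z|)$;
\item[(iii)] $|\Phi(z)-\Phi(z')|\le\big(1+C(1+|z|+|z'|)^{\sigma-1}\big)|z-z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-2,2]$ and to $1$ off $[-3,3]$. Let $\varrho_\nu=10^\nu\varrho_0$ with $\varrho_0$ large, and put
\[
\alpha_\nu(x)=\int_0^x\prod_{p\in\mathcal P,\ |p|\le\varrho_{\nu+1}}\eta(t-\Re p)\,dt,\qquad
\theta_\nu(z)=\eta\big(|\alpha_{\nu+1}(x)+iy|/\varrho_\nu\big).
\]
Then $0\le\alpha_{\nu+1}'\le\alpha_\nu'\le1$ and $|\alpha_\nu(x)-x|\le C\varrho_\nu^\sigma$, with $C$ independent of $\varrho_0$. So $\theta_\nu=0$ near $|z|=\varrho_\nu$, and $\theta_\nu=1$ for $|z|\ge4\varrho_\nu$. Define $\Phi=\alpha_0(x)+iy$ for $|z|\le\varrho_0$, and
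\[
\Phi=(1-\theta_\nu)\alpha_\nu(x)+\theta_\nu\alpha_{\nu+1}(x)+iy\qquad(\varrho_\nu\le|z|\le\varrho_{\nu+1}).
\]
This map is smooth. Since $\partial_x\theta_\nu=O(\alpha_{\nu+1}'/\varrho_\nu)$, in the $\nu$th annulus we have
\[
J=(1-\theta_\nu)\alpha_\nu'+\theta_\nu\alpha_{\nu+1}'+O(\varrho_\nu^{\sigma-1}\alpha'_{\nu+1}),\qquad\partial_y\omega=O(\varrho_\nu^{\sigma-1}).
\]
Hence $J\ge\alpha_{\nu+1}'/2\ge0$. At a point of $E$ in this annulus, $\alpha_{\nu+1}'=0$, and either $\theta_\nu=1$ or $\alpha_\nu'=0$. So $J=0$ there. Properties (i) and (ii) follow, as does the bound $\|D\Phi(z)\|\le1+C(1+|z|)^{\sigma-1}$. Integrating this along $[z,z']$ gives (iii).
\end{proof}

The map $\Phi$ is proper and maps each horizontal line monotonically onto itself. Its fibres are points or compact segments. We now move the zeros of $H$ by $\Phi$. Since $\sum_j(1+|z_j|)^{\sigma-1}<\infty$, Hadamard's factorisation shows that
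\[
H(z)\prod_j\frac{\Phi(z)-\Phi(z_j)}{z-z_j}=H_0(\Phi(z)),
\]
where $H_0$ is entire, of order less than $\sigma$, with zeros $\Phi(z_j)$. Put $h_0=H_0/P$ and $\hh=h_0\circ\Phi$. Choose $R_0\ge2$ so that $|\Phi(z)|\ge|z|/2$ and $|P(\Phi(z))|\ge|P(z)|/2>0$ for $|z|\ge R_0$. In that region $\hh$ vanishes on $E$, and (iii) gives
\begin{equation}\label{E:dominate}
|\hh(z)|\le C|h(z)|,\qquad|\hh(z)|\le C|h(z)|\,\frac{|\Phi(z)-\Phi(z_j)|}{|z-z_j|}\quad\text{for every }j.
\end{equation}

We call $z$ \textit{regular} if $\Sigma(z):=\sum_j|z-z_j|^{-1}\le|z|^{-1/2}$. If $z\to\infty$ through regular points and $z'=z+O(|z|^\sigma)$, then
\begin{equation}\label{E:regular}
h(z')\sim h(z),\qquad\hh(z')\sim h(z').
\end{equation}
Indeed $\Sigma(z')\le2|z|^{-1/2}$, which gives the first relation. The second follows from
\[
\sum_j\frac{|\omega(z')-\omega(z_j)|}{|z'-z_j|}\le C|z|^{\sigma-1/2}+C\sum_{|z_j|>2|z|}|z_j|^{\sigma-1}\to0 .
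\]

Fix $A>1+\max_{|z|=R_0}|\hh|$ so large that $|h|\ge2$ on
\[
D=\{z:\ |z|>R_0,\ |\hh(z)|>A\}\subset\C\setminus E .
\]

\begin{lemma}\label{L:primitive}
There is a holomorphic function $\varphi$ in $D$ such that
\begin{equation}\label{E:phi}
h\varphi'=1+O(|\varphi|+1/|h|),
\end{equation}
and, for large $z\in D$,
\begin{equation}\label{E:poly}
\min(1,|\varphi(z)|)\,|\hh(z)|\le|z|^C .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge A$, every component of $\{z\in D:|\hh|>t\}$ is unbounded. Otherwise $|\hh|$ would attain its maximum over the component along a whole fibre of $\Phi$, and $|h_0|$ would have a local maximum.

Call $s$ \textit{good} if, on $|z|=s$, the estimate (F2) holds for the zeros and poles of $f$ and $H$ together, and $\log|\hh|\ge c\log M(s,H)$. By (F2), (F3) and \eqref{E:regular}, we can fix $c$ and $C_1$ so that $[R,R^{C_1}]$ contains a good $s$ for all large $R$. In particular $D$ is connected.

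On $\C\setminus E$ define, in Cases I and II respectively,
\[
F(z)=\int_0^1f(z+t)\,dt,\qquad F(z)=\exp\int_0^1\log f(z+t)\,dt .
\]
In Case I, $F'=1/h$. In Case II, $F'/F=\int_0^1(f'/f)(z+t)\,dt$ is a logarithm of $1+1/h$ which tends to $0$ on good circles. So it is the principal value $\Log(1+1/h)$ throughout $D$. Thus $F'$, respectively $F'/F$, is $O(1/|\hh|)$ in $D$.

By the convexity of $\log M$, there is $C_2>1$ such that, for large $z$,
\begin{equation}\label{E:higher}
\min_{|\zeta|=s}|\hh(\zeta)|\ge|\hh(z)|^2\qquad\text{if $s\ge|z|^{C_2}$ is good.}
\end{equation}
Let $|\hh(z)|\ge eA$. We claim that $z$ can be joined to such a point $s$ by a path in $D$, of length at most $Cs^2$, on which $|\hh|\ge|\hh(z)|/e$.

For $\zeta\in D$ with $|\zeta|\le s$ we have $|H_0(\Phi(\zeta))|\ge c$. Since $\rho(H_0)<\sigma$, it follows that
\[
|\Phi(\zeta)-\Phi(z_j)|\ge\max\big(|\Im(\zeta-z_j)|,\ e^{-s^\sigma}\big).
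\]
Hence the integral of $|\nabla\log|\hh||$ over this set is $O(s^2+s^{1+2\sigma})=O(s^2)$. By the coarea formula and Sard's theorem, there is a regular value $t\in(|\hh(z)|/e,|\hh(z)|)$ whose level set in $D\cap\{|\zeta|\le s\}$ has length $O(s^2)$. This level set is a finite union of disjoint Jordan curves. The component of $\{|\hh|>t\}$ containing $z$ reaches $|\zeta|=s$. We follow a ray from $z$ to that circle, going around the boundary curves of the component when they are met, and then follow the circle. This proves the claim.

Choose good $s_k$ with $s_k^{C_2}\le s_{k+1}\le s_k^{C_1C_2}$, and join each $s_k$ to $s_{k+1}$ in this way. Join $z$ to the first $s_k\ge|z|^{C_2}$. The numbers $|\hh(s_k)|$ grow faster than any power of $s_k$. So \eqref{E:higher} shows that
\[
\int\frac{|d\zeta|}{|\hh(\zeta)|}\le\frac{|z|^C}{|\hh(z)|}
\]
along the resulting path from $z$ to infinity. These paths have a common tail, along which $F$ has a finite limit $F_\infty$, non-zero in Case II. Take $\varphi=F-F_\infty$ in Case I and $\varphi=F/F_\infty-1$ in Case II. When $|\hh(z)|<eA$, the bound \eqref{E:poly} is trivial.
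\end{proof}

Put $w=\varphi h$. The next lemma says that, where $\varphi$ is very small, $w$ is close to a continuous function in $\C$ with small $\bar\partial$-derivative.

\begin{lemma}\label{L:field}
For each $\tau\ge1$ there is a function $W_\tau$ as in {\rm(F5)}, with $\varepsilon=C/\tau$, such that:
\begin{enumerate}
\item[(a)] $\bar\partial W_\tau=0$ almost everywhere outside $\Phi(\{z\in D:|\varphi(z)|\ge e^{-2\tau}\})$;
\item[(b)] $|W_\tau(\Phi(z_j))|\le|z_j|^{1/2}$ for all large $z_j$;
\item[(c)] if $z$ is large and regular, $|h(z)|\ge4A$ and $|\varphi(z)|\le e^{-2\tau}$, then
\[
w(z)=(1+o(1))\,W_\tau(\zeta)+O(|z|^{1/2})\qquad\text{for some }\zeta=z+O(|z|^\sigma).
\]
\end{enumerate}
All these estimates are uniform in $\tau$.
\end{lemma}

\begin{proof}
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
X(\xi)=\xi\,\chi\big(\tau^{-1}\log(1/|\xi|)\big),\qquad Z(\xi)=\xi\,\chi(|\xi|/A-1).
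\]
Let $Y=X(\varphi)Z(\hh)$ in $D$, and $Y=0$ elsewhere. Then $Y$ is smooth in $\C$, and has polynomial growth by \eqref{E:poly}.

Write $dY\wedge d\Phi=2i\,b\,dm$. Since $\hh=h_0(\Phi)$,
\[
b=Z\big(X_{\bar\xi}\,\overline{\varphi'}\,\Phi_z-X_\xi\,\varphi'\,\Phi_{\bar z}\big)+X\,Z_{\bar\xi}\,\overline{h_0'(\Phi)}\,J .
\]
Here $|X_\xi|\le C$ and $|X_{\bar\xi}|\le C/\tau$. By \eqref{E:phi}, $|\varphi'|\le C/|h|$ on the support of $X(\varphi)$. Also $\Phi_z-J$ and $\Phi_{\bar z}$ are $O(|\nabla\omega|)$. So $b=b_1J+b_2J+b_3$, where
\[
|b_1|\le C/\tau,\qquad|b_2|\le C|h_0'(\Phi)|,\qquad|b_3|\le C|\hh/h|\,|\nabla\omega| .
\]
All three vanish off $D$. Moreover $b_1=0$ where $|\varphi|<e^{-2\tau}$, and $b_2=0$ unless $2A\le|\hh|\le3A$. The Ahlfors--Shimizu form of $T(r,h_0)$ and Lemma \ref{L:collapse}(i), (ii) give, for $R\ge1$,
\begin{equation}\label{E:sizes}
\iint_{|z|\le R}|b_2|^2J\,dm\le CR^\sigma,\qquad\int_{-R}^R|\nabla\omega(x+iy)|\,dx\le CR^\sigma\quad(|y|\le R).
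\end{equation}
In particular $\iint_{|z|\le R}(|b_2|J+|b_3|)\,dm\le CR^{1+\sigma}$.

Let $z_0$ be large, and suppose that either $J(z_0)>0$ or $z_0$ is a zero of $H$. Put $\zeta_0=\Phi(z_0)$ and $k_l(\zeta)=(\zeta_0/\zeta)^l/(\zeta-\zeta_0)$. In the first case $z_0$ is the only preimage of $\zeta_0$. In the second, $Y$ vanishes near the fibre over $\zeta_0$. For a large fixed $l$, Stokes' theorem applied to $Yk_l(\Phi)\,d\Phi$ gives
\[
Y(z_0)=-\frac1\pi\iint b\,k_l(\Phi)\,dm .
\]
Since $k_l-k_{l+1}=\zeta_0^l/\zeta^{l+1}$, we may rewrite this as
\begin{equation}\label{E:cauchy}
Y(z_0)=W_\tau(\zeta_0)-\frac1\pi\iint(b_2J+b_3)\,k_1(\Phi)\,dm,
\end{equation}
where
\[
W_\tau(\zeta_0):=Q(\zeta_0)-\frac1\pi\iint b_1\,k_2(\Phi)\,J\,dm\qquad(\zeta_0\in\C)
\]
and $Q$ is a polynomial, independent of $z_0$, with $Q(0)=0$. The map $\Phi$ is injective on $\{J>0\}$. After the substitution $\zeta=\Phi(z)$, the last integral becomes a modified Cauchy transform of a function bounded by $C/\tau$ and vanishing in $|\zeta|<1$. So it is continuous, vanishes at $0$, and is $O(|\zeta_0|\log|\zeta_0|)$ at infinity. Also $|\bar\partial W_\tau|\le C/\tau$, and (a) holds.

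Let $r=|z_0|$. We show that the integral in \eqref{E:cauchy} is $O(r^\sigma\log r)$ in two situations:
\begin{enumerate}
\item[(1)] $z_0$ is a zero of $H$;
\item[(2)] $z_0$ is within $O(r^\sigma)$ of a regular point, and $J\ge1/2$ on $|z-z_0|\le1$.
\end{enumerate}
A dyadic annulus of radius $R$ contributes $O(R^\sigma)$ if it lies in $|z|\le r/4$, and $O(rR^{\sigma-1})$ if it lies in $|z|\ge4r$. These contributions sum to $O(r^\sigma)$. In the remaining annulus, $|k_1(\Phi)|\le C/|\Phi-\zeta_0|$.

Consider $b_3$ there. In (1), \eqref{E:dominate} gives $|b_3|/|\Phi-\zeta_0|\le C|\nabla\omega|/|z-z_0|$. In (2), we have $|\Phi(z)-\zeta_0|\ge c|z-z_0|$ for $|z-z_0|\le1$. Elsewhere $|\Phi(z)-\zeta_0|\ge c(1+|\Im(z-z_0)|)$, by monotonicity on horizontal lines. In both situations \eqref{E:sizes} gives $O(r^\sigma\log r)$.

For $b_2$ we integrate in the variable $\zeta$. The disc $|\zeta-\zeta_0|<e^{-r^\sigma}$ contributes $O(1)$, because on it $|h_0|<2A$ in (1), and $|h_0'/h_0|\le C$ in (2). The rest contributes $O(r^\sigma)$, by \eqref{E:sizes} and the Cauchy--Schwarz inequality.

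Situation (1) proves (b). It also gives $Q(\Phi(z_j))=O(|z_j|\log|z_j|)$. So $\deg Q\le1$, and $W_\tau$ has the growth required in (F5).

Finally let $z$ be as in (c). By Lemma \ref{L:collapse}(ii) there is a point $z_0=z+O(|z|^\sigma)$ as in (2). By \eqref{E:regular} and \eqref{E:phi},
\[
Z(\hh(z_0))=\hh(z_0)\sim h(z),\qquad X(\varphi(z_0))=\varphi(z)+O(|z|^\sigma/|h(z)|).
\]
So $w(z)=(1+o(1))Y(z_0)+O(|z|^\sigma)$, and (c) follows from \eqref{E:cauchy}.
\end{proof}

\section{Meromorphic functions -- Part II: Proof of Theorem \ref{T:mero}}\label{S:partII}

If $h(z)=z^n$, then $w=-z/(n-1)$. We shall find a large circle on which $w$ looks like this, and then show that the property persists outwards.

\begin{definition}
Let $K\ge1$. A radius $r$ is \textit{$K$-round} if every point of $|z|=r$ is regular and satisfies
\[
|h(z)|\ge4A,\qquad|\varphi(z)|\le e^{-2Kn(r)},\qquad\Big|\frac{n(r)w(z)}{z}+1\Big|\le\frac14 .
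\]
\end{definition}

\begin{lemma}\label{L:start}
For every $K$ there are arbitrarily large $K$-round radii.
\end{lemma}

\begin{proof}
\textit{Step 1: limit functions.} Let $r_j$ maximise $n(r)r^{-\sigma}$ on $[j,\infty)$, and put $\tau_j=n(r_j)$. Let $\mu_j$ give mass $1/\tau_j$ to each zero of $H(r_jz)$. Then $\mu_j(|\xi|\le t)\le t^\sigma$ for $t\ge1$, with equality at $t=1$. Put
\[
U_j(z)=\int\log\frac{|z-\xi|}{\max(1,|\xi|)}\,d\mu_j(\xi).
\]
Along a subsequence, $\mu_j\to\mu\ne0$ weakly, and $U_j\to U$ in $W^{1,1}_{\rm loc}$ and almost everywhere. Here $U$ is the corresponding potential of $\mu$. It is non-constant and of order at most $\sigma$. Put $\Gamma=2\partial U$ and $S=\{U>3\}$.

We have $\log|H(r_jz)|=\tau_jU_j(z)+N(r_j,1/H)+O(1)$, and $N(r,1/H)/\log r\to\infty$. Let $z$ lie in a compact subset of $\C\setminus\{0\}$. By \eqref{E:regular} and \eqref{E:poly}, for large $j$,
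\begin{equation}\label{E:small}
|h(r_jz)|\ge r_j\ \text{ and }\ |\varphi(r_jz)|\le e^{-\tau_jU_j(z)}\quad\text{if $r_jz$ is regular and $U_j(z)\ge0$.}
\end{equation}
By (F5),
\[
\psi_j(z):=\frac{\tau_j}{r_j}W_{\tau_j}(r_jz)=\kappa_jz+v_j(z),
\]
where we may assume that the $v_j$ converge locally uniformly. We may also assume that either $\kappa_j\to\infty$, or $\psi_j\to\psi$ locally uniformly.

\smallskip
\textit{Step 2: the second alternative holds, and $\Gamma\psi=-1$ almost everywhere on $S$.} We have $r_j^{1/2}\Sigma(r_jz)\to0$ in $L^1_{\rm loc}$, and we may assume that this holds almost everywhere. Apply Lemma \ref{L:local} to $g_j(z)=H(r_jz)$ with $b_j=\tau_j$. For almost every $z\in S$ and large $j$, the disc $\{r_j(z+t/\tau_j):|t|\le1\}$ is then free of zeros of $H$. On the concentric disc $|t|\le1/2$, $\Sigma$ is at most twice its value at the centre, so all its points are regular. Also $U_j(z+t/\tau_j)>2$ there.

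By \eqref{E:small}, Lemma \ref{L:field}(c) applies on this smaller disc. Since $\tau_j=o(r_j^{1/2})$,
\[
w_j(t):=\frac{\tau_j}{r_j}\,w\big(r_j(z+t/\tau_j)\big)=(1+o(1))\,\psi_j(z+o(1))+o(1)
\]
uniformly for $|t|\le1/2$. The identity $w'=h\varphi'+(h'/h)w$ and \eqref{E:phi} give
\[
w_j'(0)=1+o(1)+(\Gamma(z)+o(1))\,w_j(0).
\]
If $\kappa_j\to\infty$, then the holomorphic functions $w_j/\kappa_j$ tend to the constant $z$, and we get $\Gamma=0$ almost everywhere on $S$. Then $\max(U,3)$ is constant, which is impossible. So $w_j$ tends to the constant $\psi(z)$, and $0=1+\Gamma(z)\psi(z)$.

\smallskip
\textit{Step 3: $S$ is open and $U$ is harmonic in $S$.} Let $p\in S$. Since $U(p)>-\infty$, the function $\log|\xi-p|$ is locally $\mu$-integrable. By Fubini's theorem,
\begin{equation}\label{E:finite}
\iint_{|z-p|<1}\frac{|\Gamma(z)|}{|z-p|}\,dm<\infty .
\end{equation}
By upper semicontinuity and the sub-mean value property, $S$ has density one at $p$. If $\psi(p)=0$, then (F5) and Step 2 give $|\Gamma|\ge c/(t\log(1/t))$ almost everywhere on $S$ near $p$, where $t=|z-p|$. This contradicts \eqref{E:finite}. Hence $S\subset\{\psi\ne0\}$, and in particular $0\notin S$.

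In the open set $\{\psi\ne0\}$, the subharmonic function $\max(U,3)$ has locally bounded gradient, so it is continuous. Thus $S$ is open. For almost every $z\in S$ we have $|\varphi(r_jz)|<e^{-2\tau_j}$ for large $j$. Moreover $\Phi(r_jz)/r_j\to z$ locally uniformly, $J\le C$ and $|\bar\partial\psi_j|\le C$. So Lemma \ref{L:field}(a) gives $\bar\partial\psi_j\to0$ in $L^1_{\rm loc}(S)$. Hence $\psi$ and $\Gamma=-1/\psi$ are holomorphic in $S$.

\smallskip
\textit{Step 4: $\mu$ has compact support.} By (F3), $S$ contains a circle $\gamma$ centred at $0$. Move it by the flow $dz/dt=-\psi(z)$, along which $dU/dt=\Re(-\Gamma\psi)=1$. Trajectories cannot reach $\partial S$, since $U$ is upper semicontinuous. They cannot reach infinity in finite time, since $\psi=O(|z|\log|z|)$. So the image $\gamma_t$ is defined for all $t\ge0$, lies in $S$, and winds once about $0$. It tends uniformly to infinity, because $U>t$ on $\gamma_t$.

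The winding number of $\gamma_t$ about any point outside $\gamma$ therefore changes from $0$ to $1$. So that point lies on some $\gamma_t$, and hence in $S$. Thus $\mu$ has compact support. If $\lambda\ge1$ is its total mass, then
\[
U(z)=\lambda\log|z|+O(1),\qquad\psi(z)=-z/\lambda+O(1)\qquad(z\to\infty).
\]

\smallskip
\textit{Step 5: round radii.} Fix $t$ large in terms of $K$. By (F2), the convergence in $W^{1,1}_{\rm loc}$ and Fubini's theorem, we can choose $t_j\in[t,t+1]$ so that all points of $|z|=t_jr_j$ are regular and $\max_{|z|=t_j}|U_j-U|\to0$. We have $n(t_jr_j)\sim\lambda\tau_j$. For $|z|=t_j$, \eqref{E:small} and Lemma \ref{L:field}(c) give $|h(r_jz)|\ge r_j$ and
\[
|\varphi(r_jz)|\le e^{-\tau_j(\lambda\log t-C)},\qquad\frac{n(t_jr_j)\,w(r_jz)}{r_jz}=-1+O(1/t)+o(1).
\]
So $t_jr_j$ is $K$-round for large $j$.
\end{proof}

\begin{lemma}\label{L:propagate}
Let $K$ be sufficiently large. If $r$ is large and $K$-round, then $H$ has no zeros in $r\le|z|\le2r$, and $2r$ is $K$-round.
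\end{lemma}

\begin{proof}
Put $n=n(r)$ and $\tau=Kn$, and recall that $n=o(r^{1/2})$. By (F5), and Lemma \ref{L:field}(c) at $z=r$, there is a constant $\delta$ with $|\delta|\le1/3$ such that
\[
W_\tau(\zeta)=-\frac{\zeta}{n}\big(1+\delta+O(1/K)\big)\qquad(r/4\le|\zeta|\le8r).
\]
By Lemma \ref{L:field}(b), $H$ has no zeros in $r/2\le|z|\le4r$. Hence $n(2r)=n$, and every point of $r\le|z|\le2r$ is regular.

Move outwards along a radius of this annulus. As long as $|h|\ge4A$ and $|\varphi|\le e^{-2\tau}$, Lemma \ref{L:field}(c) gives
\begin{equation}\label{E:round}
w(z)=-\frac zn\big(1+\delta+O(1/K)+o(1)\big).
\end{equation}
Then $|h|\ge|w|\ge r^{1/2}$, and by \eqref{E:phi},
\begin{equation}\label{E:logder}
\frac{z\varphi'}{\varphi}=\frac{z\,h\varphi'}{w}=-\frac{n}{1+\delta}\big(1+O(1/K)+o(1)\big).
\end{equation}
This has negative real part, so $|\varphi|$ is strictly decreasing. Both inequalities therefore persist up to $|z|=2r$.

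On that circle $\varphi=w/h$ has winding number $1-n+\deg P$. Comparison with \eqref{E:logder} gives $\delta=O(1/K)+o(1)$. Now \eqref{E:round} shows that $2r$ is $K$-round.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{T:mero}}
By Lemmas \ref{L:start} and \ref{L:propagate} and induction, $H$ has no zeros outside some disc. This is a contradiction in both Case I and Case II.\qed

\section{Functions with zero-free differences}\label{S:examples}

\subsubsection*{Proof of Theorem \ref{T:half}}
We construct an entire function $H$ whose zeros and $(-1)$-points are paired at integer distances. The model is $\tan^2\sqrt z$, whose logarithmic derivative has no zeros.

Let $n\ge4$ be even and $\ell=\lambda n^2$, where $\lambda\ge1$ is a large constant. Let $v\in[0,2\ell]^{n-1}$. By a theorem of Davis \cite{Dav}, there is a real polynomial $H$ of degree $n$ with critical points $c_1<\dots<c_{n-1}$ such that
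\[
H(c_k)=-1-v_k\quad(k\text{ odd}),\qquad H(c_k)=v_k\quad(k\text{ even}).
\]
It is unique up to an increasing affine change of variable. We normalise it so that its extreme zeros are $0$ and $\ell$. It then depends continuously on $v$, by invariance of domain.

The set $H^{-1}[-1,0]$ consists of consecutive intervals $I_1,\dots,I_n$ with disjoint interiors. Let $\alpha_k,\beta_k$ be the endpoints of $I_k$, with $H(\alpha_k)=0$ and $H(\beta_k)=-1$. Put
\[
e_k=(-1)^{k-1}\sum_{i\le k}(\beta_i-\alpha_i).
\]
Then $e_0=e_n=0$ and $|I_k|=e_{k-1}+e_k$.

Suppose that $x$ lies between $I_k$ and $I_{k+1}$, and $|H(x)|\ge2$. We have $|H(z)|\ge|H(x)|$ on the circles $|z|=x$ and $|z-\ell|=\ell-x$. The integral of $\Log(1+1/H)$ over either circle is $\pm2\pi ie_k$. Hence
\begin{equation}\label{E:gap}
|e_k|\,|H(x)|\le2\min(x,\ell-x).
\end{equation}

By Brouwer's theorem, the map $v_k\mapsto\min(2\ell,\max(0,v_k+e_k-1))$ has a fixed point. At this point $v_k=2\ell$ is impossible, since it would force $e_k\ge1$, contrary to \eqref{E:gap}. So $e_k\le1$ for all $k$, with equality if $v_k>0$. Thus $|I_k|\le2$.

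By \eqref{E:gap}, the polynomial $Q(z)=H(z)/(z(1-z/\ell))$ satisfies $|Q|\le4$ on $[1,\ell-1]$. The Bernstein--Walsh inequality gives $|Q|\le C$ on $[0,\ell]$ and
\begin{equation}\label{E:BW}
|H(z)|\le C\exp\big(C|z|^{1/2}\big)\qquad(z\in\C),
\end{equation}
with absolute constants. The Markov and Bernstein inequalities give $|Q'|\le Cn^2/\ell$ and $x(\ell-x)|Q''|\le Cn^2$ on $[0,\ell]$. So $|H''|\le C/\lambda$ there. If $v_k=0$, then $c_k$ is an endpoint of $I_k$, and Taylor's formula gives $1\le2C/\lambda$. This is false for large $\lambda$. Hence $e_1=\dots=e_{n-1}=1$, and every $|I_k|$ equals $1$ or $2$.

At the points $0,c_1,\dots,c_{n-1},\ell$, the polynomial $2H+1$ is alternately $\ge1$ and $\le-1$. Comparison with the Chebyshev polynomial $T_n$ gives, for $s>0$,
\[
2H(-s)+1\ge T_n(1+2s/\ell)\longrightarrow\cosh\big(2\sqrt{s/\lambda}\big)\qquad(n\to\infty).
\]
By this and \eqref{E:BW}, a subsequence of our polynomials converges to an entire function of order $1/2$, which we again call $H$. By Hurwitz's theorem its zeros $\alpha_k$ and $(-1)$-points $\beta_k$ are non-negative, and $|\alpha_k-\beta_k|\in\{1,2\}$.

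Let $d=|\alpha_k-\beta_k|$. Put $R_k(z)=\prod_{i=0}^{d-1}(z-\alpha_k+i)$ if $\alpha_k>\beta_k$, and $R_k(z)=\prod_{i=0}^{d-1}(z-\beta_k+i)^{-1}$ otherwise. Then $f=\prod_kR_k/R_k(-1)$ has order at most $1/2$, and
\[
\frac{f(z+1)}{f(z)}=\prod_k\frac{z-\beta_k}{z-\alpha_k}=\frac{H(z)+1}{H(z)}.
\]
The last equality follows from Hadamard's theorem, since both sides tend to $1$ as $z\to-\infty$. So $\Delta f/f=1/H$ and $\rho(f)=1/2$.\qed

\subsubsection*{Proof of Theorem \ref{T:twothirds}}
We construct an entire function $H$ whose zeros fall into finite groups, each contained in a coset of $\mathbb Z$, so that the residues of $1/H$ over each group sum to zero. Bergweiler and Langley \cite{BL} obtained such cancellation from symmetry, using pairs of zeros whose distance is comparable with their modulus. We alternate long strings with much closer pairs, placed at saddle points.

Fix a zero $\beta_0\ne0$ of the error function $\int_0^\beta e^{t^2/2}dt$. It is simple.

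\smallskip
\textit{Step 1: configurations.} Let $M_k=(k!)^2$, and let $k_0$ be large. For $k>k_0$ put $a_k^0=M_{k-1}^{3/2}/(2i\beta_0)$, so that $a_{k+1}^0=k^3a_k^0$. Let $\mathcal K$ be the set of sequences $(a_k,b_k)_{k>k_0}$ with
\[
|a_k/a_k^0-1|\le1/2,\qquad|b_k/(k^2a_k^0)-1|\le1/4 .
\]
It is convex, and compact in the product topology. Put $b_{k_0}=0$. To a point of $\mathcal K$ we attach the canonical product $H$ with simple zeros on the disjoint sets
\[
B_k=\{b_k,b_k+1,\dots,b_k+M_k-1\}\quad(k\ge k_0),\qquad P_k=\{a_k\pm M_{k-1}/2\}\quad(k>k_0).
\]
Let $H_k$ be the same product with $P_k$ omitted. All limits below are taken as $k\to\infty$, uniformly in the configuration and in $k_0<k$.

Write $m=M_{k-1}$ and $x_k=b_k/k^2$. The zeros with index less than $k$ number $m(1+o(1))$, and have modulus $O(|x_k|/k)$. The set $B_k$ has $k^2m$ points, each equal to $k^2x_k(1+o(1))$. The zeros $p$ with index greater than $k$ satisfy $\sum1/|p|=O(m/(k|x_k|))$. Therefore
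\begin{equation}\label{E:saddle}
\frac{x_k}{m}\,\frac{H_k'}{H_k}(x_kt)\longrightarrow\frac1t-1\qquad\text{locally uniformly in }\C\setminus\{0\}.
\end{equation}
So $H_k$ has a unique critical point $\xi_k\sim x_k$, which depends continuously on the configuration. Put
\[
z(s)=\xi_k(1+is/\sqrt m),\qquad g_k(s)=H_k(\xi_k)/H_k(z(s)).
\]
By \eqref{E:saddle}, $g_k(s)\to e^{-s^2/2}$ locally uniformly.

\smallskip
\textit{Step 2: the residue conditions.} Let $q=|\beta_0|+2$, and let $\gamma_k$ be the circle $z=\xi_k(1-q/\sqrt m)e^{i\theta}$, $|\theta|\le\pi$. It encloses exactly the zeros of $H_k$ with index less than $k$. On it
\[
|g_k|\le Ce^{-cm\theta^2}.
\]
For small $|\theta|$ this follows from \eqref{E:saddle} and Taylor's formula at $\xi_k$. For the other $\theta$ it follows from $m^{-1}\log|g_k|\to\cos\theta-1$.

For $(\alpha,\beta)$ near $(0,\beta_0)$, consider the holomorphic map
\[
\mathcal E_k(\alpha,\beta)=\Big(g_k(\alpha+\beta)-g_k(\alpha-\beta),\ \oint_{z(s)\in\gamma_k}\frac{g_k(s)\,ds}{(s-\alpha)^2-\beta^2}\Big).
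\]
By dominated convergence it tends uniformly to
\[
\mathcal E(\alpha,\beta)=\Big(-2e^{-(\alpha^2+\beta^2)/2}\sinh\alpha\beta,\ \int_{\Im s=q}\frac{e^{-s^2/2}\,ds}{(s-\alpha)^2-\beta^2}\Big).
\]
Integration by parts shows that $I(\beta)=\int_{\Im s=q}e^{-s^2/2}(s-\beta)^{-1}ds$ satisfies $I'=-\beta I-\sqrt{2\pi}$. So the second component of $\mathcal E(0,\beta)$ is
\[
\frac{I(\beta)-I(-\beta)}{2\beta}=-\frac{\sqrt{2\pi}}{\beta}\,e^{-\beta^2/2}\int_0^\beta e^{t^2/2}\,dt .
\]
Thus $\mathcal E(0,\beta_0)=0$, and the Jacobian matrix there is triangular and invertible. For large $k$, $\mathcal E_k$ therefore has a unique zero $(\alpha_k,\beta_k)$ near $(0,\beta_0)$. This zero depends continuously on the configuration and tends to $(0,\beta_0)$.

\smallskip
\textit{Step 3: a fixed point.} Define
\[
a_k^*=z(\alpha_k),\qquad b_k^*=\frac{m^{3/2}}{2i\xi_k\beta_k}\,b_k .
\]
Then $a_k^*\sim b_k/k^2$ and $b_k^*\sim k^2a_k^0$. If $k_0$ is large, this defines a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point.

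At the fixed point $2i\xi_k\beta_k/\sqrt m=m$, so $P_k=\{z(\alpha_k\pm\beta_k)\}$ for every $k>k_0$. The first component of the equation $\mathcal E_k=0$ says that the two residues of $1/H$ on $P_k$ cancel. The second says that $\oint_{\gamma_k}dz/H=0$. It follows by induction that the residues on each $B_k$ also sum to zero.

\smallskip
\textit{Step 4: summation.} Each group $B_k$ or $P_k$ lies in a coset of $\mathbb Z$. Let $\Lambda$ consist of the points $p$ of that coset which lie to the right of the first point of the group and not beyond its last point, for all groups. Both $\Lambda$ and the zeros of $H$ have counting function $O((r\log r)^{2/3})$. Since $M_{k-1}\asymp|a_k|^{2/3}$, we have $\rho(H)=2/3$.

For $p\in\Lambda$, let $c_p$ be the sum of the residues of $1/H$ at the points of its group strictly to the left of $p$. The zeros of $H$ are at mutual distance at least $1$. Estimating the product for $H'$ at a zero therefore gives $\log^+|c_p|\le|p|^{2/3+o(1)}$. Put $l_p=\lceil\log_2((1+|c_p|)|p|)\rceil$ and
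\[
f_0(z)=\sum_{p\in\Lambda}\Big(\frac zp\Big)^{l_p}\frac{c_p}{z-p}.
\]
For $|p|\ge2|z|$ the general term is at most $2/|p|^2$ in modulus. So the series converges, and $\rho(f_0)\le2/3$.

By Step 3, $\Delta f_0$ and $1/H$ have the same principal parts. Hence $1/H-\Delta f_0$ is entire, of order at most $2/3$. By Whittaker's theorem \cite{Whi}, it equals $\Delta f_1$ for an entire $f_1$ of order at most $2/3$. Then $f=f_0+f_1$ satisfies $\Delta f=1/H$, and $\rho(f)=2/3$.\qed

\section{Concluding remarks}\label{S:remarks}

The critical orders for $\Delta f/f$ are now known. They are $1$ for entire functions and $1/2$ for meromorphic functions, exactly as for $f'/f$. For $\Delta f$ the analogy fails: the critical order lies in $[1/2,\,2/3]$, while for $f'$ it is $1$. We have not determined its value. We expect it to be $2/3$, but the collapsing map of \S\ref{S:partI} changes $H$ by a negligible factor only when the order is below $1/2$. We also do not know whether Corollary \ref{C:BL} extends to functions of order one and minimal type, or to functions of lower order less than one.

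Theorem \ref{T:entire} also applies to the Wilson operator
\[
(\mathcal D_Wf)(z^2)=\frac{f((z+i/2)^2)-f((z-i/2)^2)}{2iz}.
\]
If $f$ is transcendental entire with $\rho(f)<1/2$, then $f(z^2)$ has order less than one. So $\mathcal D_Wf/f$ either is rational or has infinitely many zeros.

\end{document}
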